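\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\add}{\operatorname{add}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}{}}
\newcommand{\gp}{\operatorname{GP}}
\newcommand{\uGproj}{\operatorname{\underline{Gproj}}}
\newcommand{\uGProj}{\operatorname{\underline{GProj}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\Mod}{\operatorname{Mod}}
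\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\op}[1]{{#1}^{\mathrm{op}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gam}{\varGamma}

\title[Local duality for Gorenstein algebras]{The \v Cech complex and local duality for\\ Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the local duality theorem of Iyengar and Krause for Gorenstein projective modules over a Gorenstein algebra, with no restriction on the singular locus or on the Krull dimension. The duality is obtained by shifting dimensions twice in Tate cohomology: once along a dual of a complete resolution, and once along a \v Cech complex.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this note is duality for Tate cohomology. Over a Gorenstein algebra with an isolated singularity, the stable category of maximal Cohen-Macaulay modules has a Serre functor; this goes back to Auslander~\cite{Auslander} and Buchweitz~\cite{Buchweitz}. Iyengar and Krause~\cite{IK} found the statement that holds for arbitrary singularities. It has the shape of Grothendieck's local duality, with one isomorphism for each prime ideal of the base ring. Our purpose is to prove their theorem by a direct computation with modules.

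Here is the class of algebras in question.

\begin{definition}
An algebra $A$ over a commutative noetherian ring $R$ is \emph{Gorenstein} provided that it is finitely generated and projective as an $R$-module, and each nonzero localisation $A_\fp$, for $\fp\in\Spec R$, has finite self-injective dimension on both sides.
\end{definition}

Fix such an algebra and write $\omega$ for the bimodule $\Hom_R(A,R)$. An $A$-module is \emph{G-projective} if it is a module of cycles in an acyclic complex of projective modules. Modulo maps that factor through projectives, these modules form a compactly generated triangulated category $\uGProj A$. Let $\gp$ be the right adjoint of its inclusion into the stable category of all modules, and set
\[
S(M):=\gp(\omega\otimes_AM)\,.
\]
For $\fp\in\Spec R$, let $\gam_\fp$ be the local cohomology functor on $\uGProj A$ that the action of $R$ provides~\cite{BIK}, and let $I(\fp)$ be the injective hull of $R/\fp$. Tate cohomology is denoted $\tExt$. The following is \cite[Theorem~1.2]{IK}.

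\begin{theorem}
\label{thm:main}
Suppose that $A$ is a Gorenstein $R$-algebra, $\fp$ is a prime ideal of $R$, and $d(\fp):=\dim R_\fp-1$. For every integer $i$ there is an $R$-linear isomorphism
\[
\Hom_R(\tExt^i_A(M,N),I(\fp))\cong\tExt_A^{d(\fp)-i}(N,\gam_\fp S(M))\,,
\]
natural in the finitely generated G-projective module $M$ and in the arbitrary G-projective module $N$.
\end{theorem}

The strategy is to compare both sides with the Tate cohomology of one module, $I(\fp)\otimes_R\omega\otimes_AM$, which need be neither finitely generated nor G-projective. It is a module of cycles in an acyclic complex of injectives, and shifting dimensions along that complex gives
\[
\Hom_R(\tExt^i_A(M,N),I(\fp))\cong\tExt_A^{-i-1}(N,I(\fp)\otimes_R\omega\otimes_AM)\,.
\]
It is also resolved by the \v Cech complex of $(\omega\otimes_AM)_\fp$. The terms of positive degree in the latter are invisible to local cohomology, so shifting dimensions again gives
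\[
\gp(I(\fp)\otimes_R\omega\otimes_AM)\cong\Sigma^{\dim R_\fp}\gam_\fp S(M)\,.
\]
These two steps are the proof of the theorem, and they are carried out in Section~\ref{se:duality}. Sections~\ref{se:algebras} and~\ref{se:modules} establish the facts that give the statement a meaning, namely total acyclicity, compact generation, and the existence and exactness of $\gp$. The functor $S$ is an equivalence. The proof of the theorem does not need this, and it is verified in Appendix~\ref{se:appendix}.

The proof in \cite{IK} takes place in the homotopy category of injective modules. It extends the Nakayama functor to an auto-equivalence of that category, computes Matlis lifts through a recollement, and controls local cohomology by the structure theory of injectives and a local-to-global principle. The outcome, \cite[Theorem~9.1]{IK}, is then translated into Theorem~\ref{thm:main} along an equivalence of categories. We neither use nor redevelop these constructions, and no result of \cite{IK} is assumed. Besides textbook homological algebra we quote Brown representability, the construction of $\gam_\fp$, and the local cohomology of a commutative Gorenstein local ring. Two general theorems, of Goto and of Neeman, serve only to allow infinite Krull dimension. Each is stated where it is needed.

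Both steps have antecedents. The first is a form of the Auslander-Reiten formula~\cite{Auslander}; it is combined with the functor $\gp$ in \cite[\S2]{BIKP} for finite dimensional algebras, and \cite[\S5]{OPS} has a related result for rings with a dualising complex. The argument closest to ours is Murfet's proof of Auslander's duality for commutative isolated singularities \cite[\S\S3--4]{Murfet}. It starts from the same adjunction and also uses the \v Cech complex, there to construct complete injective resolutions from homotopies that exist because the singularity is isolated. Hanihara and Iyama~\cite{HI} prove a duality for finitely generated modules over symmetric orders with any singular locus, in finite Krull dimension. What permits the present generality is Proposition~\ref{pr:cech}, which applies $\gp$ to the \v Cech complex one term at a time. The preparatory results are all known.

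\section{Gorenstein algebras and acyclic complexes}
\label{se:algebras}

Throughout, $A$ is a Gorenstein $R$-algebra. Modules are left modules unless we say otherwise; since $\op A$ is also Gorenstein, every result has a version for right modules. We write $(-)^*$ for $\Hom_A(-,A)$, and $\add\omega$ for the direct summands of finite direct sums of copies of $\omega$. Complexes are indexed cohomologically, and $Z^nX$ denotes the cycles of $X$ in degree $n$.

The support of the projective $R$-module $A$ is open and closed, so $R=R'\times R''$ where $A$ has full support over $R'$ and is annihilated by $R''$. For primes of $R''$ both sides in Theorem~\ref{thm:main} are zero. We may thus replace $R$ by $R'$, and \emph{we assume from now on that $A_\fp\ne0$ for all $\fp$}.

The following observation, valid over any ring, is used repeatedly.

\begin{lemma}
\label{le:tor}
Let $X$ be an acyclic complex of flat modules and $U$ a right module of finite flat dimension. Then $\Tor_i(U,Z^nX)=0$ for all $i\ge1$ and all $n$, and hence $U\otimes X$ is acyclic.
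\end{lemma}

\begin{proof}
One has $\Tor_i(U,Z^nX)\cong\Tor_{i+m}(U,Z^{n+m}X)$ for every $m\ge0$.
\end{proof}

\subsection*{Finiteness}
We use a theorem of Goto \cite[Theorem~1]{Goto}:
\begin{enumerate}
\item[(G)] If $R$ is a commutative noetherian ring whose localisations $R_\fp$ are Gorenstein and $L$ is a finitely generated $R$-module, then $\Ext^i_R(L,R)=0$ for $i\gg0$.
\end{enumerate}
The reduction of part (4) below to (G) is taken from \cite[\S4]{IK}.

\begin{lemma}
\label{le:finite}
The following statements hold, where $\fp$ is any prime of $R$.
\begin{enumerate}[\quad\rm(1)]
\item The local ring $R_\fp$ is Gorenstein.
\item Injective $A_\fp$-modules, left or right, have finite flat dimension.
\item The bimodule $\omega$ has finite projective dimension on either side.
\item If $L$ is a finitely generated $A$-module, then $\Ext^i_A(L,A)=0$ for $i\gg0$.
\end{enumerate}
\end{lemma}

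\begin{proof}
(1) As $A_\fp$ is free over $R_\fp$, injective $A_\fp$-modules are injective over $R_\fp$. So $A_\fp$, and hence its direct summand $R_\fp$, has finite injective dimension over $R_\fp$.

(2) For an injective right $A_\fp$-module $E$ and a finitely generated $A_\fp$-module $L$,
\[
\Tor_i^{A_\fp}(E,L)\cong\Hom_{A_\fp^{\mathrm{op}}}(\Ext^i_{A_\fp}(L,A_\fp),E)\,.
\]
This is zero once $i$ exceeds the injective dimension of $A_\fp$.

(3) Since $A$ is projective over $R$, adjunction gives
\begin{equation}
\label{eq:adj}
\Ext^i_A(-,\omega)\cong\Ext^i_R(-,R)\,,
\end{equation}
and likewise over $A_\fp$. Thus $\omega_\fp$ has finite injective dimension by (1). It then has finite flat dimension by (2), and so finite projective dimension. The primes at which the $n$th syzygy of $\omega$ is projective form an open set. These sets increase with $n$ and cover the quasi-compact space $\Spec R$, so one of them is the whole space.

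(4) Resolve the right module $\omega$ by finitely many finitely generated projectives. The resolution splits over $R$, so $\Hom_R(-,R)$ turns it into an exact sequence
\[
0\lra A\lra\omega^0\lra\cdots\lra\omega^n\lra0\qquad\text{with }\omega^j\in\add\omega\,.
\]
Now apply \eqref{eq:adj} and (G).
\end{proof}

\subsection*{Total acyclicity}
We use also a theorem of Neeman \cite[Theorem~8.6]{Neeman:flat}:
\begin{enumerate}
\item[(N)] Over any ring, if $X$ is a complex of projective modules and $Y$ is an acyclic complex of flat modules with flat cycles, then $\Hom(X,Y)$ is acyclic.
\end{enumerate}
For other routes to the next result, see \cite[\S5]{IK} and \cite[Theorem~4.4]{SS}.

\begin{proposition}
\label{pr:total}
If $X$ is an acyclic complex of projective $A$-modules, then $\Hom_A(X,Q)$ is acyclic for every projective $A$-module $Q$.
\end{proposition}

\begin{proof}
Set $(-)^+:=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. Let $E$ be an injective right $A$-module. Each $E_\fp$ is injective over $A_\fp$, so $E\otimes_AX$ is acyclic at each prime, by Lemmas~\ref{le:finite}(2) and~\ref{le:tor}. Hence $\Hom_A(X,E^+)\cong(E\otimes_AX)^+$ is acyclic.

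If $F$ is flat, then $F^+$ is injective, $F^{++}$ is flat because $A$ is noetherian, and the pure embedding $F\to F^{++}$ has flat cokernel. Iterating from $F=Q$ gives an exact sequence $0\to Q\to Y^0\to Y^1\to\cdots$ with flat cycles in which each $Y^n$ is of the form $E^+$. By (N), the map $\Hom_A(X,Q)\to\Hom_A(X,Y)$ is a quasi-isomorphism. Its target is the inverse limit of the acyclic complexes $\Hom_A(X,Y/Y^{>n})$ along surjective maps, and is therefore acyclic.
\end{proof}

\begin{lemma}
\label{le:complete}
Let $P$ be a resolution of an $A$-module $L$ by finitely generated projectives, and let $n\ge0$ be such that $\Ext^i_A(L,A)=0$ for $i>n$. Then $P$ agrees in degrees $\le-n$ with a complex $T$ of finitely generated projectives such that $T$ and $T^*$ are acyclic.
\end{lemma}

\begin{proof}
The complex $(P^{-n})^*\to(P^{-n-1})^*\to\cdots$ has cohomology only at its first term. Splice it with a resolution of that cohomology by finitely generated projectives, and let $T$ be the dual of the resulting acyclic complex. Then $T$ is acyclic by Proposition~\ref{pr:total}.
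\end{proof}

\section{Tate cohomology and approximations}
\label{se:modules}

A \emph{complete resolution} of a G-projective module $N$ is an acyclic complex $X$ of projectives with $N=\Coker(X^{-1}\to X^0)\cong Z^1X$. By Proposition~\ref{pr:total} such a complex is totally acyclic, so the usual formalism applies. The G-projectives are closed under extensions and direct sums, and they form a Frobenius category whose projective objects are the projective modules. Its stable category $\uGProj A$ is triangulated, with $\Sigma^nN=Z^{n+1}X$. We write $\uGproj A$ for the full subcategory of finitely generated modules.

For an \emph{arbitrary} $A$-module $W$, Tate cohomology is given by
\[
\tExt^i_A(N,W):=H^i\Hom_A(X,W)\cong\sHom_A(\Sigma^{-i}N,W)\,,
\]
where $\sHom$ denotes maps modulo those that factor through a projective. It has long exact sequences in both variables, and the following properties.
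\begin{enumerate}
\item[(T1)] It coincides with $\Ext^i_A(N,W)$ for $i\ge1$.
\item[(T2)] It vanishes when $W$ is injective or has finite projective dimension.
\item[(T3)] If $N$ is finitely generated, then $\tExt^i_A(N,-)$ commutes with direct sums and with localisation at $\fp$, and it takes $\fp$-torsion modules to $\fp$-torsion modules.
\end{enumerate}
Here a module is \emph{$\fp$-torsion} if each of its elements is annihilated by a power of $\fp$. The first two properties follow from the definition and Proposition~\ref{pr:total}. They show that for finitely generated $N$ one can take $n=0$ in Lemma~\ref{le:complete}. So $N$ has a complete resolution by finitely generated projectives, and this gives (T3).

\begin{proposition}
\label{pr:compact}
The objects of $\uGproj A$ are compact and generate $\uGProj A$.
\end{proposition}

\begin{proof}
Compactness is part of (T3). Let $N$ be G-projective, with complete resolution $X$, and suppose that $\tExt^*_A(C,N)=0$ for all $C\in\uGproj A$. Given a finitely generated right module $L$, choose $n$ and $T$ as in Lemma~\ref{le:complete}; this is possible by Lemma~\ref{le:finite}(4). Then $T^*$ is a complete resolution of some $C\in\uGproj A$, and for every $m$ one has
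\begin{align*}
\Tor_1^A(L,\Sigma^mN)&\cong\Tor^A_{n+1}(L,\Sigma^{m+n}N)\\
&\cong H^{-n-1}(T\otimes_A\Sigma^{m+n}N)\cong\tExt_A^{m-1}(C,N)=0\,.
\end{align*}
Thus the cycles of $X$ are flat. By (N) the identity of $X$ is null-homotopic, so $N$ is projective.
\end{proof}

In particular, the functors $\tExt^*_A(C,-)$ with $C\in\uGproj A$ jointly detect isomorphisms, and every compact object is a direct summand of such a $C$.

\begin{remark}
When $R$ has finite Krull dimension, (G) and (N) can be dispensed with. Then $R$ has finite injective dimension, and by the proof of Lemma~\ref{le:finite}(4) so has $A$, and hence every flat $A$-module. Proposition~\ref{pr:total} and the last step of the proof above follow by shifting dimensions.
\end{remark}

\subsection*{Approximations}
Brown representability \cite[Theorem~3.1]{Neeman:Brown} says that on a compactly generated triangulated category, any contravariant cohomological functor taking coproducts to products is representable. Applied to $\sHom_A(-,W)$, it yields a G-projective module $\gp(W)$ and a map $\gp(W)\to W$ that induces
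\begin{equation}
\label{eq:gp}
\tExt^*_A(N,\gp(W))\cong\tExt^*_A(N,W)\qquad\text{for all G-projective }N\,.
\end{equation}
This is the right adjoint from the introduction. We view it as an $R$-linear functor $\Mod A\to\uGProj A$.

\begin{lemma}
\label{le:exact}
An exact sequence $0\to W'\to W\to W''\to0$ of $A$-modules induces an exact triangle, natural in the sequence,
\[
\gp(W')\lra\gp(W)\lra\gp(W'')\lra\Sigma\gp(W')\,.
\]
\end{lemma}

\begin{proof}
Set $G':=\gp(W')$ and $G'':=\gp(W'')$. Pulling back along $G''\to W''$ gives a class in $\Ext^1_A(G'',W')$. It comes from $\Ext^1_A(G'',G')$, by (T1) and \eqref{eq:gp}, so there is a commutative diagram with exact rows
\[
\begin{tikzcd}[row sep=small]
0\arrow{r}&G'\arrow{r}\arrow{d}&G\arrow{r}\arrow{d}&G''\arrow{r}\arrow{d}&0\\
0\arrow{r}&W'\arrow{r}&W\arrow{r}&W''\arrow{r}&0\,.
\end{tikzcd}
\]
The module $G$ is G-projective, and the five lemma in Tate cohomology identifies it with $\gp(W)$. The top row gives the triangle. Its last map represents the connecting homomorphism $\tExt^0_A(-,W'')\to\tExt^1_A(-,W')$, so it is natural by Yoneda's lemma.
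\end{proof}

\section{Local duality}
\label{se:duality}

In this section we perform the two dimension shifts and deduce Theorem~\ref{thm:main}.

\subsection*{The Auslander-Reiten formula}
The first shift works for any injective module over the base ring.

\begin{proposition}
\label{pr:AR}
Let $I$ be an injective $R$-module. For G-projective modules $M$ and $N$, with $M$ finitely generated, there is a natural isomorphism
\[
\Hom_R(\tExt^i_A(M,N),I)\cong\tExt_A^{-i-1}(N,I\otimes_R\omega\otimes_AM)\,.
\]
\end{proposition}

\begin{proof}
Let $T$ be a complete resolution of $M$ by finitely generated projectives. Set
\[
J:=\Hom_R(T^*,I)\cong I\otimes_R\omega\otimes_AT\,;
\]
the isomorphism holds as $A$ is finitely generated and projective over $R$. The first description shows that $J$ is an acyclic complex of injective $A$-modules, and the second that $Z^1J\cong I\otimes_R\omega\otimes_AM$. Adjunction gives
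\[
\Hom_R(\Hom_A(T,N),I)\cong\Hom_R(T^*\otimes_AN,I)\cong\Hom_A(N,J)\,,
\]
and hence the first isomorphism below:
\begin{align*}
\Hom_R(\tExt^i_A(M,N),I)&\cong H^{-i}\Hom_A(N,J)\\
&\cong\tExt^1_A(N,Z^{-i-1}J)\\
&\cong\tExt_A^{-i-1}(N,Z^1J)\,.
\end{align*}
The second is by (T1), since $J^{\ge-i-1}$ is an injective resolution of $Z^{-i-1}J$. For the third, the sequences $0\to Z^lJ\to J^l\to Z^{l+1}J\to0$ and (T2) yield
\[
\tExt^k_A(N,Z^{l+1}J)\cong\tExt_A^{k+1}(N,Z^lJ)\qquad\text{for all }k,l\in\mathbb Z\,.
\]
Each step is natural in $N$ and in $T$. Any map $M\to M'$ lifts to the complete resolutions, so the composite is natural in $M$.
\end{proof}

\subsection*{Local cohomology}
Fix $\fp\in\Spec R$ and set $h:=\dim R_\fp$. We recall the definition of $\gam_\fp$ from \cite[\S\S4--5]{BIK}, which applies to $\uGProj A$ by Proposition~\ref{pr:compact}. In what follows $C$ ranges over $\uGproj A$.

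There is a localisation functor $L_\fp$ on $\uGProj A$, with a natural map $N\to L_\fp N$ that induces isomorphisms
\begin{equation}
\label{eq:loc}
\tExt^*_A(C,N)_\fp\cong\tExt^*_A(C,L_\fp N)\,;
\end{equation}
see \cite[Theorem~4.7]{BIK}. An object $N$ is called $\fp$-torsion if all the modules $\tExt^*_A(C,N)$ are $\fp$-torsion. The inclusion of these objects has a right adjoint $\gam_{V(\fp)}$, which is exact and $R$-linear. By definition $\gam_\fp:=\gam_{V(\fp)}L_\fp$.

Choose $x_1,\dots,x_h\in\fp$ whose images form a system of parameters for $R_\fp$, and consider the \v Cech complex
\[
K:=R_\fp\otimes_R\bigotimes_{j=1}^h\bigl(R\to R[x_j^{-1}]\bigr)\,,\qquad K^0=R_\fp\,.
\]
It computes the local cohomology of $R_\fp$ at its maximal ideal. As $R_\fp$ is Gorenstein, that cohomology is $I(\fp)$ in degree $h$ and zero elsewhere; see \cite[\S3.5]{BH}. We therefore have, and fix, a finite resolution of $I(\fp)$ by flat $R$-modules
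\begin{equation}
\label{eq:cech}
0\lra K^0\lra K^1\lra\cdots\lra K^h\lra I(\fp)\lra0\,.
\end{equation}

\begin{proposition}
\label{pr:cech}
For $A$-modules $W$ with $\Tor^R_i(I(\fp),W)=0$ for all $i\ge1$, there is a natural isomorphism
\[
\gp(I(\fp)\otimes_RW)\cong\Sigma^h\gam_\fp\gp(W)\,.
\]
\end{proposition}

\begin{proof}
The functor $\Phi:=\gam_{V(\fp)}\circ\gp$ takes short exact sequences to exact triangles, by Lemma~\ref{le:exact}. It has three further properties.
\begin{enumerate}[\quad\rm(a)]
\item One has $\Phi(W_\fp)\cong\gam_\fp\gp(W)$. Indeed, both natural maps
\[
L_\fp\gp(W)\lra L_\fp\gp(W_\fp)\longleftarrow\gp(W_\fp)
\]
are isomorphisms: by \eqref{eq:gp}, \eqref{eq:loc} and (T3), applying $\tExt^*_A(C,-)$ turns each into the identity of $\tExt^*_A(C,W)_\fp$.
\item If $V$ is a $\fp$-torsion module, then $\Phi(V)\cong\gp(V)$. Indeed, the object $\gp(V)$ is $\fp$-torsion, by \eqref{eq:gp} and (T3).
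\item If some $x\in\fp$ acts bijectively on $V$, then $\Phi(V)=0$. Indeed, $x$ then acts bijectively on the $\fp$-torsion modules $\tExt^*_A(C,\Phi(V))$, so they are zero.
\end{enumerate}

By hypothesis \eqref{eq:cech} stays exact when tensored with $W$. So it breaks up into exact sequences of $A$-modules, natural in $W$,
\[
0\lra V^{j-1}\lra K^j\otimes_RW\lra V^j\lra0\qquad(1\le j\le h)
\]
with $V^0\cong W_\fp$ and $V^h\cong I(\fp)\otimes_RW$. The middle term is a finite direct sum of modules on each of which one of $x_1,\dots,x_h$ acts bijectively. Thus (c) gives $\Phi(V^j)\cong\Sigma\Phi(V^{j-1})$, and with (b) and (a) we obtain
\[
\gp(I(\fp)\otimes_RW)\cong\Phi(V^h)\cong\Sigma^h\Phi(V^0)\cong\Sigma^h\gam_\fp\gp(W)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $W:=\omega\otimes_AM$ and let $T$ be a complete resolution of $M$. The complex $\omega\otimes_AT$ consists of projective $R$-modules, and it is acyclic by Lemmas~\ref{le:finite}(3) and~\ref{le:tor}; its module of cycles in degree one is $W$. Since $I(\fp)$ has finite flat dimension by \eqref{eq:cech}, Lemma~\ref{le:tor}, now over $R$, shows that $W$ satisfies the hypothesis of Proposition~\ref{pr:cech}. Therefore
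\begin{align*}
\Hom_R(\tExt^i_A(M,N),I(\fp))&\cong\tExt_A^{-i-1}(N,I(\fp)\otimes_RW)\\
&\cong\tExt_A^{-i-1}(N,\gp(I(\fp)\otimes_RW))\\
&\cong\tExt_A^{-i-1}(N,\Sigma^h\gam_\fp S(M))\\
&\cong\tExt_A^{d(\fp)-i}(N,\gam_\fp S(M))\,.
\end{align*}
The first three isomorphisms are Proposition~\ref{pr:AR}, \eqref{eq:gp}, and Proposition~\ref{pr:cech}, in that order; the last holds as $d(\fp)=h-1$. All are $R$-linear and natural in $M$ and $N$.
\end{proof}

\appendix

\section{The global Serre functor}
\label{se:appendix}

Together with Theorem~\ref{thm:main}, the result below says that $\uGProj A$ is a Gorenstein category with global Serre functor $S$, in the terminology of \cite[\S8]{IK}. The statement is from \cite[\S6]{IK}. We derive it by factoring $S$ into two dualities, using approximation sequences in the manner of Auslander and Buchweitz~\cite{AB}.

\begin{proposition}
The functor $S$ is a triangle auto-equivalence of $\uGProj A$, and it restricts to one of $\uGproj A$.
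\end{proposition}

\begin{proof}
By Lemmas~\ref{le:finite}(3) and~\ref{le:tor}, the functor $\omega\otimes_A-$ is exact on G-projectives and takes projectives to modules of finite projective dimension. So $S$ is a triangle functor, by (T2) and Lemma~\ref{le:exact}. It preserves coproducts, by (T3) and \eqref{eq:gp}. In view of Proposition~\ref{pr:compact}, it is enough to prove the assertion about $\uGproj A$.

Let $W$ be a finitely generated module. A high syzygy $\Omega^nW$ is G-projective by Lemmas~\ref{le:finite}(4) and~\ref{le:complete}, and $\gp(W)\cong\Sigma^n\Omega^nW$ by Lemma~\ref{le:exact}. So $\gp(W)$ can be taken finitely generated, and it is zero only if $W$ has finite projective dimension. Adding a free summand to $\gp(W)$ thus gives an exact sequence of finitely generated modules
\begin{equation}
\label{eq:AB}
0\lra Y\lra\gp(W)\xrightarrow{\ \varepsilon\ }W\lra0
\end{equation}
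in which $\gp(Y)=0$, so that $Y$ has finite projective dimension.

Set $D:=\Hom_R(-,R)$ and $\Delta:=\gp\circ D$. As $\gp$ annihilates $\add\omega$, the functor $\Delta$ is defined on the stable categories of all finitely generated left, or right, modules. We claim that $\Delta\Delta\cong\mathrm{id}$ on $\uGproj A$.

Let $T$ be a complete resolution of $M\in\uGproj A$ by finitely generated projectives. Proposition~\ref{pr:total}, for the Gorenstein $R$-algebra $R$, shows that $DT$ is acyclic. Hence $M\cong DDM$, and $\Ext_R^{\ge1}(-,R)$ vanishes on $M$ and on $DM$. Take $W=DM$ in \eqref{eq:AB}. The same vanishing holds for the G-projective module $\gp(DM)$, and so for $Y$. Thus the sequence
\[
0\lra M\xrightarrow{\ D\varepsilon\ }D\gp(DM)\lra DY\lra0
\]
is exact, and $D$ turns a finite projective resolution of $Y$ into a finite coresolution of $DY$ by modules in $\add\omega$. By Lemma~\ref{le:exact} we get $\gp(DY)=0$, and so the natural map $\Delta(\varepsilon)\colon M\to\Delta\Delta M$ is an isomorphism. This proves the claim.

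By symmetry, $\Delta$ is a duality between $\uGproj A$ and $\uGproj\op A$. So is $(-)^*$, by Lemma~\ref{le:complete}. Finally, taking $Z^1$ in $\omega\otimes_AT\cong D(T^*)$ gives a natural isomorphism $\omega\otimes_AM\cong D(M^*)$. Hence $S\cong\Delta\circ(-)^*$ is an equivalence on $\uGproj A$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Auslander}
M.~Auslander, \emph{Functors and morphisms determined by objects}, Representation theory of algebras (Philadelphia, 1976), Lecture Notes in Pure Appl. Math., vol.~37, Dekker, New York, 1978, pp.~1--244.

\bibitem{AB}
M.~Auslander and R.-O. Buchweitz, \emph{The homological theory of maximal Cohen-Macaulay approximations}, M\'em. Soc. Math. France (N.S.) \textbf{38} (1989), 5--37.

\bibitem{BIK}
D.~Benson, S.~B. Iyengar, and H.~Krause, \emph{Local cohomology and support for triangulated categories}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), no.~4.

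\bibitem{BIKP}
D.~Benson, S.~B. Iyengar, H.~Krause, and J.~Pevtsova, \emph{Local duality for the singularity category of a finite dimensional Gorenstein algebra}, Nagoya Math. J. \textbf{244} (2021), 1--24; arXiv:1905.01506.

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, revised ed., Cambridge Stud. Adv. Math., vol.~39, Cambridge University Press, 1998.

\bibitem{Buchweitz}
R.-O. Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr., vol.~262, Amer. Math. Soc., 2021; manuscript from 1986.

\bibitem{Goto}
S.~Goto, \emph{Vanishing of $\Ext^i_A(M,A)$}, J. Math. Kyoto Univ. \textbf{22} (1982), 481--484.

\bibitem{HI}
N.~Hanihara and O.~Iyama, \emph{Enhanced Auslander-Reiten duality and Morita theorem for singularity categories}, arXiv:2209.14090.

\bibitem{IK}
S.~B. Iyengar and H.~Krause, \emph{The Nakayama functor and its completion for Gorenstein algebras}, Bull. Soc. Math. France \textbf{150} (2022), 347--391; arXiv:2010.05676.

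\bibitem{Murfet}
D.~Murfet, \emph{Residues and duality for singularity categories of isolated Gorenstein singularities}, Compos. Math. \textbf{149} (2013), 2071--2100; arXiv:0912.1629.

\bibitem{Neeman:Brown}
A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. \textbf{9} (1996), 205--236.

\bibitem{Neeman:flat}
A.~Neeman, \emph{The homotopy category of flat modules, and Grothendieck duality}, Invent. Math. \textbf{174} (2008), 255--308.

\bibitem{OPS}
S.~Oppermann, C.~Psaroudakis, and T.~Stai, \emph{Partial Serre duality and cocompact objects}, arXiv:2104.12498.

\bibitem{SS}
J.~\v Saroch and J.~\v S\v tov\'\i\v cek, \emph{Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules}, Selecta Math. (N.S.) \textbf{26} (2020), Paper No.~23.

\end{thebibliography}

\end{document}
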